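\documentclass[manuscript,nonacm]{acmart}

\usepackage{amsmath,mathtools}

\setcopyright{none}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\width}{\operatorname{width}(\xrightarrow{*})}

\begin{document}

\title{A Short Proof of the State Lower Bound for Protocols With Leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In a population protocol, indistinguishable agents with finitely many states interact until they agree on a property of their initial configuration. The basic example is the counting predicate, which holds when there are at least $n$ input agents. In 2021, Leroux proved that $n$ is at most doubly exponential in a polynomial of the number of states, even when the protocol has a bounded number of leaders. We give a short proof of his theorem. It consists of one induction in the style of Rackoff and one application of Cramer's rule, and the only other result it invokes is Carath\'eodory's theorem for cones. The proof also gives a better bound: for a fixed interaction-width and up to $n^{1-\varepsilon}$ leaders, $\Omega(\log\log n/\log\log\log n)$ states are necessary, in place of $\Omega((\log\log n)^h)$ for $h<\frac12$.
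\end{abstract}

\maketitle

\section{Introduction}
The population protocols of Angluin, Aspnes, Diamadi, Fischer, and Peralta~\cite{AADFP06} describe crowds of anonymous finite-state agents that change their states when they meet. Every state carries an opinion, and a protocol stably computes a predicate when the opinions converge to its value on the initial configuration. The predicates obtained in this way are those of Presburger arithmetic~\cite{AADFP06,AAER07}. The \emph{state complexity} of such a predicate measures how many states are needed to compute it.

This measure is already hard to determine for the counting predicate ``there are at least $n$ input agents''. Blondin, Esparza, and Jaax~\cite{BEJ18} showed that $O(\log\log n)$ states suffice for infinitely many $n$ if the protocol may use \emph{leaders}, that is, auxiliary agents present in every initial configuration. Czerner~\cite{Cze24} later achieved the same without leaders.

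The first general lower bounds are due to Czerner and Esparza~\cite{CE21}, whose bound for protocols with leaders is inverse-Ackermannian. For leaderless protocols with $d$ states, Czerner, Esparza, and Leroux~\cite{CEL23} proved $n\leq 2^{(2d+2)!}$. Under weak fairness, which is a more demanding notion of correctness than the one used here, Bankhamer et al.~\cite{BDE26} recently showed that $\Omega(\log n)$ states are needed. The elementary bound for protocols with leaders is due to Leroux~\cite{Ler21}. For $d$ states, $\ell$ leaders, and interactions of at most $w$ agents, which may also create and destroy agents, it reads
$$n\leq (4+4w+2\ell)^{d^{(d+2)^2}}.$$
For fixed $w$ and $\ell$, this gives $d=\Omega((\log\log n)^h)$ for every $h<\frac12$.

Leroux's proof, the only one we know of, has three ingredients. Rackoff's coverability bound~\cite{Rac78} shows that the stability of a configuration depends only on its small entries. Two nested inductions produce a ``bottom'' configuration, in which some entries range over a finite strongly connected component while all the others can be pumped. Finally, Pottier's bound for linear Diophantine systems~\cite{Pot91} and Euler's lemma yield a short cycle of that component that absorbs extra input agents.

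\medskip

\textbf{Main result}.
We give a short proof of Leroux's theorem, in the same model, with the stronger conclusion
$$n\leq (1+\ell)\cdot\max\{2,w\}^{2(2d^2)^{d+1}}.$$
The simplification comes from one observation. The number of agents needed to run the absorbing cycles is polynomial, of degree $d$, in the number of values taken by the small entries. It does not depend on the size of the large entries. So the large entries need not be pumpable: a polynomial gap between small and large is enough, and a single induction produces such a gap from any configuration. The same lemma, used a second time at the end of the execution, replaces the coverability bound. Strong connectivity and Euler's lemma are not needed, and Cramer's rule takes the place of Pottier's bound.

The plan of the proof is inherited. Inserting a short absorbing sequence into a rejecting execution, at a point where agents are plentiful, is the method of~\cite{CE21,CEL23} for leaderless protocols. Building that sequence from cycles of a graph on the small entries, with a length that depends only on this graph and on the transitions, is the idea of~\cite{Ler21}. The induction over a sequence of thresholds, and the reinsertion of simple cycles along a path that visits their vertices, go back to Rackoff~\cite{Rac78}. Related extraction arguments appear in~\cite{LS19,JLV25}. Our contribution is the arrangement that makes the three ingredients above unnecessary.

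\medskip

\textbf{Outline}.
Sections~\ref{sec:protocols} and~\ref{sec:width} fix the model. Section~\ref{sec:complexity} states our bound and derives Leroux's theorem from it. Section~\ref{sec:settled} shows how to open a gap between small and large entries, and Section~\ref{sec:sums} contains the linear algebra. The bound is proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Protocols}\label{sec:protocols}
We use the model of~\cite{Ler21}, which adds leaders to that of~\cite{AAE06}.

\medskip

Let $P$ be a finite set of \emph{states}. For $a\in\setZ^P$ and $Q\subseteq P$, we write $\norm{a}\eqdef\max_{p\in P}|a(p)|$, and we let $a|_Q\in\setZ^P$ be the vector equal to $a$ on $Q$ and to zero elsewhere. A state $p$ is identified with the corresponding unit vector. A \emph{configuration} is a vector $\rho\in\setN^P$, and $|\rho|$ is the sum of its entries.

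A \emph{protocol} $(P,\xrightarrow{*},\rho_L,I,\gamma)$ consists of a configuration $\rho_L$ of \emph{leaders}, a set $I\subseteq P$ of \emph{initial states}, an \emph{output function} $\gamma:P\to\{0,\star,1\}$, and a reflexive and transitive relation $\xrightarrow{*}$ on configurations. This relation must be \emph{additive}: if $\alpha\xrightarrow{*}\beta$ then $\alpha+\rho\xrightarrow{*}\beta+\rho$ for all configurations $\rho$. When $\alpha\xrightarrow{*}\beta$, we say that $\alpha$ \emph{reaches} $\beta$.

\medskip

Write $\gamma(\beta)\eqdef\{\gamma(p)\mid\beta(p)>0\}$. The two sets of \emph{output stable} configurations are
\begin{align*}
  S_0&\eqdef\{\alpha\mid\gamma(\beta)\subseteq\{0\}\text{ whenever }\alpha\xrightarrow{*}\beta\},\\
  S_1&\eqdef\{\alpha\mid\gamma(\beta)=\{1\}\text{ whenever }\alpha\xrightarrow{*}\beta\}.
\end{align*}
They are disjoint, and each is closed under $\xrightarrow{*}$. The protocol \emph{stably computes} a predicate $\phi:\setN^I\to\{0,1\}$ if, for each input $\rho\in\setN^I$ (extended by zero to $P$), every configuration reached by $\rho_L+\rho$ reaches $S_{\phi(\rho)}$.

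\section{Interaction-Width}\label{sec:width}
The interaction-width bounds the size of the elementary steps of a protocol, and allows us to view the protocol as a Petri net.

\medskip

A \emph{transition} is a pair $t=(\alpha_t,\beta_t)$ of configurations. Its \emph{displacement} is $\Delta(t)\eqdef\beta_t-\alpha_t$, and we write $\alpha\xrightarrow{t}\alpha+\Delta(t)$ when $\alpha\geq\alpha_t$ componentwise. For a word $\sigma$ of transitions, $\xrightarrow{\sigma}$ is the composition of these relations, $\Delta(\sigma)$ is the sum of the displacements, and $|\sigma|$ is the length.

For $w\in\setN$, let $T_w$ be the finite set of transitions $t$ with $\alpha_t\xrightarrow{*}\beta_t$ and $|\alpha_t|,|\beta_t|\leq w$. The \emph{interaction-width} $\width$ is the least $w$, if there is one, such that $\alpha\xrightarrow{*}\beta$ always implies $\alpha\xrightarrow{\sigma}\beta$ for some $\sigma\in T_w^*$. The converse implication holds for every $w$, by additivity, reflexivity, and transitivity.

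\medskip

From now on we consider a protocol of finite interaction-width, and we put
$$d\eqdef|P|,\qquad m\eqdef\max\{2,\width\},\qquad T\eqdef T_m.$$
Thus $\alpha\xrightarrow{*}\beta$ exactly when $\alpha\xrightarrow{\sigma}\beta$ for some $\sigma\in T^*$. Moreover, $\norm{\alpha_t}\leq m$ for $t\in T$, and $\norm{\Delta(\sigma)}\leq m|\sigma|$ for $\sigma\in T^*$.

\section{State Complexity of Counting Predicates}\label{sec:complexity}
Let $I=\{i\}$ and $n\geq1$. The \emph{counting predicate} $\phi_{i\geq n}$ takes the value $1$ exactly on the inputs $\rho$ with $\rho(i)\geq n$. We prove the following bound in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
  If a protocol of finite interaction-width stably computes $\phi_{i\geq n}$, then
  $$n\leq(1+|\rho_L|)\,m^{2(2d^2)^{d+1}}.$$
  If moreover $d=1$, then $n=1$.
\end{theorem}

The main theorem of~\cite{Ler21} follows at once.

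\begin{corollary}[Leroux~\cite{Ler21}]\label{cor:leroux}
  If a protocol of finite interaction-width stably computes $\phi_{i\geq n}$, then
  $$n\leq(4+4\width+2|\rho_L|)^{|P|^{(|P|+2)^2}}.$$
\end{corollary}
\begin{proof}
  If $d=1$ then $n=1$. Otherwise, the base is at least $1+|\rho_L|$ and at least $m$, and the exponents satisfy $1+2(2d^2)^{d+1}\leq1+d^{3d+4}\leq d^{(d+2)^2}$.
\end{proof}

In terms of states, the theorem reads as follows.

\begin{corollary}\label{cor:states}
  Fix $w\in\setN$ and $0<\varepsilon<1$. A protocol that stably computes $\phi_{i\geq n}$ with interaction-width at most $w$ and at most $n^{1-\varepsilon}$ leaders has $\Omega(\log\log n/\log\log\log n)$ states.
\end{corollary}
\begin{proof}
  Theorem~\ref{thm:main} gives $n^\varepsilon\leq2m^{2(2d^2)^{d+1}}$, so $\log\log n\leq Cd\log(2d)$ for a constant $C$ depending only on $w$ and $\varepsilon$. Hence either $d\geq\log\log n$, or $d\geq\log\log n/(C\log(2\log\log n))$.
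\end{proof}

The linear dependence on $|\rho_L|$ in Theorem~\ref{thm:main} cannot be improved, since $n$ leaders, six states, and interaction-width two suffice for every $n$~\cite[Section~4]{Ler21}.

\section{Settled Configurations}\label{sec:settled}
In this section we assume $d\geq2$. We show that every configuration quickly reaches one in which some entries are large and the others stay far smaller, even if the large ones are regarded as inexhaustible.

\medskip

Let $Q\subseteq P$. Consider the directed graph whose vertices are the configurations that vanish outside $Q$, with an edge labeled $t\in T$ from $s$ to $s+\Delta(t)|_Q$ whenever $s\geq\alpha_t|_Q$. For a configuration $\alpha$, we denote by $G_Q(\alpha)$ the part of this graph that is reachable from $\alpha|_Q$, and we call $\alpha|_Q$ its \emph{root}. The displacement of a path is that of its label.

If $\alpha\xrightarrow{\sigma}\beta$, then $\sigma$ labels a path from the root to $\beta|_Q$. The converse holds for short paths.

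\begin{lemma}\label{lem:lift}
  If $\sigma$ labels a path of $G_Q(\alpha)$ from the root to $s$, and $\alpha(p)\geq m|\sigma|$ for all $p\notin Q$, then $\alpha\xrightarrow{\sigma}\beta$, where $\beta=\alpha+\Delta(\sigma)$ satisfies $\beta|_Q=s$.
\end{lemma}
\begin{proof}
  The path guarantees that each transition finds the agents it needs in the states of $Q$. Any other state loses at most $m$ agents per step, so it holds at least $m$ agents before each step.
\end{proof}

We use a single sequence of thresholds, $\lambda_k\eqdef m^{(2d^2)^k}$ for $k\geq0$. Since $dm\leq2^{d-1}m\leq\lambda_k^d$, it satisfies
\begin{equation}\label{eq:gap}
  (dm\lambda_k^d)^d\leq\lambda_k^{2d^2}=\lambda_{k+1}.
\end{equation}
Let $k\eqdef|Q|$. A configuration $\alpha$ is \emph{$Q$-settled} if
\begin{itemize}
\item[(a)] $\alpha(p)\geq\lambda_{k+1}$ for every $p\notin Q$, and
\item[(b)] $\norm{s}<\lambda_k$ for every vertex $s$ of $G_Q(\alpha)$.
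\end{itemize}
In that case $G_Q(\alpha)$ has at most $\lambda_k^d$ vertices.

\begin{lemma}\label{lem:settle}
  For every configuration $\rho$, there are a set $Q\subseteq P$, a $Q$-settled configuration $\alpha$, and a word $\sigma\in T^*$ such that $\rho\xrightarrow{\sigma}\alpha$ and $|\sigma|\leq d\lambda_d^d$.
\end{lemma}
\begin{proof}
  We maintain a pair $(\alpha,Q)$ that satisfies~(a), starting with $(\rho,P)$. Suppose that (b) fails, and let $k\eqdef|Q|$. Take a shortest path of $G_Q(\alpha)$ from the root to a vertex $s$ with $\norm{s}\geq\lambda_k$, and pick $q\in Q$ with $s(q)\geq\lambda_k$. The vertices before $s$ are distinct and have norm less than $\lambda_k$, so the path has length at most $\lambda_k^d$. By~\eqref{eq:gap} we have $\lambda_{k+1}-m\lambda_k^d\geq\lambda_k$. Lemma~\ref{lem:lift} therefore shows that the label of the path leads from $\alpha$ to a configuration $\beta$ with at least $\lambda_k$ agents in $q$ and in each state outside $Q$. So $(\beta,Q\setminus\{q\})$ satisfies~(a), and we continue with this pair.

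  Each round removes a state from $Q$ and uses at most $\lambda_d^d$ transitions. Hence (b) holds after at most $d$ rounds.
\end{proof}

A settled configuration of $S_0$ remains in $S_0$ when its large entries are increased.

\begin{lemma}\label{lem:stable}
  If $\mu\in S_0$ is $R$-settled and $\eta$ is a configuration with $\eta|_R=0$, then $\mu+\eta\in S_0$.
\end{lemma}
\begin{proof}
  Suppose that $\mu+\eta\xrightarrow{*}\beta$ and $\beta(p)>0$. It suffices to show that $\mu$ also reaches a configuration with an agent in $p$, for then $\gamma(p)=0$. If $p\notin R$, then $\mu$ itself is such a configuration by~(a). Let $p\in R$ and $k\eqdef|R|$. The vector $\beta|_R$ is a vertex of $G_R(\mu+\eta)=G_R(\mu)$, so by~(b) some path of length at most $\lambda_k^d$ leads to it from the root. Since $m\lambda_k^d\leq\lambda_{k+1}$, Lemma~\ref{lem:lift} shows that $\mu$ reaches a configuration that agrees with $\beta$ on $R$.
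\end{proof}

\section{Short Sums}\label{sec:sums}
In this section we show that if a sum of small vectors is close to a very large multiple of $-i$, then some short sum is exactly a positive multiple of $-i$. Sums may contain repeated terms. The argument is the usual one for basic solutions of linear programs. It uses Carath\'eodory's theorem~\cite[Corollary~7.1i]{Sch86}: \emph{a nonnegative real combination of vectors is also a nonnegative real combination of linearly independent vectors chosen among them}.

\begin{lemma}\label{lem:sum}
  Let $K\geq1$, and let $A\subseteq\setZ^P$ be a set of vectors of norm at most $K$. Suppose that $y-x\cdot i$ is a sum of vectors of $A$, where $i\in P$, $y\in\setZ^P$, and $x>d!\,K^{d-1}\norm{y}$. Then, for some integer $c\geq1$, the vector $-c\cdot i$ is a sum of at most $d!\,K^{d-1}$ vectors of $A$.
\end{lemma}
\begin{proof}
  Apply Carath\'eodory's theorem, and complete the resulting independent vectors to a basis with unit vectors. We obtain $y-x\cdot i=Mz$, where $M$ is an invertible $d\times d$ integer matrix with entries in $[-K,K]$, the real vector $z$ is nonnegative, and the $j$th column of $M$ belongs to $A$ whenever $z_j>0$.

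  Let $c\eqdef|\det M|$. By Cramer's rule, the entries of $cM^{-1}$ are integers of absolute value at most $(d-1)!\,K^{d-1}$. So the integer vector $u\eqdef-cM^{-1}i$ satisfies
  $$cz=xu+cM^{-1}y\qquad\text{and}\qquad\norm{cM^{-1}y}\leq d!\,K^{d-1}\norm{y}<x.$$
  If $u_j\neq0$, then $|xu_j|\geq x$, so $z_j$ is nonzero and has the sign of $u_j$. In that case $u_j>0$ and the $j$th column of $M$ belongs to $A$. Thus $-c\cdot i=Mu$ is a sum of $\sum_ju_j\leq d!\,K^{d-1}$ vectors of $A$.
\end{proof}

Note that the bound on the number of terms depends neither on $x$ nor on $y$. This is why the thresholds $\lambda_k$ can be fixed in advance.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Assume that the protocol stably computes $\phi_{i\geq n}$, and let $\rho\eqdef\rho_L+(n-1)\cdot i$. Every configuration reached by $\rho$ reaches $S_0$. On the other hand, since no configuration of $S_0$ reaches $S_1$,
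\begin{equation}\label{eq:accept}
  \text{there is no integer $c\geq1$ such that $\rho+c\cdot i$ reaches $S_0$.}
\end{equation}

Suppose first that $d=1$. As $S_1$ is nonempty, we have $\gamma(i)=1$, so the configuration of $S_0$ reached by $\rho$ is zero. By additivity $\rho+\rho\xrightarrow{*}\rho\xrightarrow{*}0$. Since $\rho=|\rho|\cdot i$, property~\eqref{eq:accept} forces $|\rho|=0$, and hence $n=1$.

Now let $d\geq2$ and $\Lambda\eqdef\lambda_{d+1}$. The theorem asserts that $n\leq(1+|\rho_L|)\Lambda^2$, so we assume $n-1\geq(1+|\rho_L|)\Lambda^2$. We will construct an execution
$$\rho\xrightarrow{\sigma}\alpha\xrightarrow{\tau}\beta\xrightarrow{\pi}\mu\in S_0,$$
and then contradict~\eqref{eq:accept} by copying a few cycles of $\pi$ into $\tau$.

\medskip

\emph{The execution.}
Lemma~\ref{lem:settle} gives $\rho\xrightarrow{\sigma}\alpha$, where $\alpha$ is $Q$-settled and $|\sigma|\leq d\lambda_d^d$. Put $k\eqdef|Q|$, $N\eqdef\lambda_k^d$, and $K\eqdef mN$. The graph $G\eqdef G_Q(\alpha)$ has at most $N$ vertices. From $1+d!\leq d^d$ and~\eqref{eq:gap} we get
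\begin{equation}\label{eq:budget}
  K^2+d!\,K^d\leq(dK)^d\leq\lambda_{k+1}\leq\Lambda.
\end{equation}

Start at the root of $G$ and, as long as some unvisited vertex is reachable from the current one, move to it along a shortest path. We call the resulting path the \emph{tour}. It visits every vertex that is reachable from its endpoint, and its label $\tau$ has length at most $N(N-1)$. Since $m|\tau|\leq K^2\leq\lambda_{k+1}$, Lemma~\ref{lem:lift} gives $\alpha\xrightarrow{\tau}\beta$ for some $\beta$.

The configuration $\beta$ reaches $S_0$. We continue from there with Lemma~\ref{lem:settle}, without leaving $S_0$. This gives $\beta\xrightarrow{\pi}\mu$, where $\mu\in S_0$ is $R$-settled for some $R\subseteq P$. We need no bound on $|\pi|$.

\medskip

\emph{Choosing cycles.}
The word $\pi$ labels a path of $G$ that starts at the endpoint of the tour, so all the vertices of this path lie on the tour. Remove simple cycles from this path until no vertex is repeated. Let $\theta_1,\ldots,\theta_r$ be the removed cycles, and let $\pi_0$ be the label of the remaining path. All of these have length at most $N$. Since $\mu=\rho+\Delta(\sigma\tau\pi_0)+\sum_j\Delta(\theta_j)$, we have
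$$\sum_{j=1}^r\Delta(\theta_j)-\mu|_{P\setminus R}=y-(n-1)\cdot i,\qquad\text{where }y\eqdef\mu|_R-\rho_L-\Delta(\sigma\tau\pi_0).$$
The left-hand side is a sum of vectors of the set
$$A\eqdef\{\Delta(\theta_1),\ldots,\Delta(\theta_r)\}\cup\{-p\mid p\in P\setminus R\},$$
whose elements have norm at most $K$.

To bound $y$, note that $\norm{\mu|_R}\leq\lambda_d$ by~(b), that $\norm{\Delta(\sigma)}\leq dm\lambda_d^d$, and that $\norm{\Delta(\tau\pi_0)}\leq mN^2\leq K^2$. Each of these three numbers is at most $\Lambda$ by~\eqref{eq:gap} and~\eqref{eq:budget}, so $\norm{y}\leq|\rho_L|+3\Lambda$. Using~\eqref{eq:budget} and $K>3$, we obtain
$$d!\,K^{d-1}\norm{y}\leq\frac{\Lambda}{K}\,(|\rho_L|+3\Lambda)<(1+|\rho_L|)\Lambda^2\leq n-1.$$
Hence Lemma~\ref{lem:sum} applies with $x=n-1$. In the sum that it provides, we collect the terms $-p$ with $p\notin R$ into one vector $-\eta$. We are left with a list of at most $d!\,K^{d-1}$ cycles among the $\theta_j$, possibly with repetitions, whose displacements add up to $\eta-c\cdot i$. Here $c\geq1$, and $\eta$ is a configuration with $\eta|_R=0$.

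\medskip

\emph{Inserting the cycles.}
Insert each cycle of the list into the tour, at a point where the tour visits the first vertex of that cycle. We get a path of $G$ from the root whose label $\tau'$ satisfies $\Delta(\tau')=\Delta(\tau)+\eta-c\cdot i$ and, by~\eqref{eq:budget},
$$m|\tau'|\leq mN^2+d!\,K^{d-1}\,mN\leq K^2+d!\,K^d\leq\lambda_{k+1}.$$
Lemma~\ref{lem:lift} gives $\alpha\xrightarrow{\tau'}\beta+\eta-c\cdot i$. By additivity,
$$\rho+c\cdot i\xrightarrow{\sigma}\alpha+c\cdot i\xrightarrow{\tau'}\beta+\eta\xrightarrow{\pi}\mu+\eta.$$
The last configuration belongs to $S_0$ by Lemma~\ref{lem:stable}. This contradicts~\eqref{eq:accept} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}\label{sec:conclusion}
Leroux's bound follows from a gap between small and large entries together with a determinant estimate. The argument lowers the exponent from $d^{(d+2)^2}$ to $d^{O(d)}$, which is the form of the leaderless bound $2^{(2d+2)!}$ of~\cite{CEL23}, and it makes the dependence on the number of leaders linear.

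\medskip

A factor $\log\log\log n$ still separates Corollary~\ref{cor:states} from the constructions of~\cite{BEJ18,Cze24}. It arises because each of the $d$ levels of thresholds raises the previous one to a power that is polynomial in $d$. We do not know whether the exponent in Theorem~\ref{thm:main} can be reduced to $2^{O(d)}$.

\begin{thebibliography}{99}

\bibitem{AADFP06}
D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer, and R.~Peralta.
Computation in networks of passively mobile finite-state sensors.
\emph{Distributed Computing} 18(4):235--253, 2006.

\bibitem{AAE06}
D.~Angluin, J.~Aspnes, and D.~Eisenstat.
Stably computable predicates are semilinear.
In \emph{PODC}, 2006.

\bibitem{AAER07}
D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert.
The computational power of population protocols.
\emph{Distributed Computing} 20(4):279--304, 2007.

\bibitem{BDE26}
G.~Bankhamer, J.~Dallot, R.~Els\"asser, et al.
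State lower bounds for population protocols.
arXiv:2612.31162, 2026.

\bibitem{BEJ18}
M.~Blondin, J.~Esparza, and S.~Jaax.
Large flocks of small birds: on the minimal size of population protocols.
In \emph{STACS}, 2018. arXiv:1801.00742.

\bibitem{Cze24}
P.~Czerner.
Breaking through the $\Omega(n)$-space barrier: population protocols decide double-exponential thresholds.
In \emph{DISC}, 2024. arXiv:2204.02115.

\bibitem{CE21}
P.~Czerner and J.~Esparza.
Lower bounds on the state complexity of population protocols.
In \emph{PODC}, 2021.

\bibitem{CEL23}
P.~Czerner, J.~Esparza, and J.~Leroux.
Lower bounds on the state complexity of population protocols.
\emph{Distributed Computing} 36:209--218, 2023. arXiv:2102.11619.

\bibitem{JLV25}
P.~Jan\v{c}ar, J.~Leroux, and J.~Val\r{u}\v{s}ek.
Structural liveness of conservative Petri nets.
arXiv:2503.11590, 2025.

\bibitem{Ler21}
J.~Leroux.
State complexity of protocols with leaders.
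arXiv:2109.15171, 2021. Also in \emph{PODC}, 2022.

\bibitem{LS19}
J.~Leroux and S.~Schmitz.
Reachability in vector addition systems is primitive-recursive in fixed dimension.
In \emph{LICS}, 2019. arXiv:1903.08575.

\bibitem{Pot91}
L.~Pottier.
Minimal solutions of linear Diophantine systems: bounds and algorithms.
In \emph{RTA}, 1991.

\bibitem{Rac78}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theoretical Computer Science} 6:223--231, 1978.

\bibitem{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\end{document}
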